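\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\Xb}{\overline{X}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Entropy-continuity for dispersing billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the topological entropy of a finite horizon Sinai billiard,
both for the collision map and for the flow, depends on the table. We show
that it is lower semicontinuous everywhere and continuous on an open dense
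set of tables. It can jump only at a table with a grazing periodic orbit,
and under a non-degeneracy condition we give a formula for the jump.
Arbitrarily large jumps do occur, even for circular scatterers moving at
constant speed.
\end{abstract}

\maketitle

\section{Introduction and main result}

A particle moving among convex scatterers on the torus can follow
exponentially many collision histories. Their growth rate, measured per
collision or per unit of time, is the topological entropy of the billiard.
Trajectories depend continuously on the scatterers, and one might expect
the entropy to do the same. The following example shows that it does not.

Take a particle travelling back and forth along a segment between two
scatterers, and place $k$ small equal discs in a straight row, all touching
the segment from the same side. No trajectory can be reflected by three
different discs of the row in succession, and the row adds little to the
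entropy. Now move the discs away from the segment so that their nearest
points lie on a parabola, however flat. The particle can then skim along
the row, and on every passage it has about $2^k$ choices for the set of
discs it hits. An arbitrarily small motion has created a horseshoe of large
entropy out of a single periodic orbit.

Jumps of this kind are familiar in dimension one. The entropy of
continuous piecewise monotonic maps is lower semicontinuous \cite{MS}, and
Misiurewicz \cite{Mi} determined its possible jumps in terms of periodic
orbits through turning points. If the map is kept fixed and orbits are
merely deleted when they fall into a hole, the situation is better:
Bandtlow and Rugh \cite{BR} proved, under an expansivity condition, that
the entropy is continuous in the hole and H\"older continuous where it is
positive. On surfaces, the entropy is continuous for $C^\infty$
diffeomorphisms \cite{Ka,Ne}, while for piecewise affine homeomorphisms it
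is lower semicontinuous \cite{Bu2} but may jump \cite{Yi}. Moving a
scatterer combines the two kinds of perturbation. It deletes the
trajectories it obstructs, as a hole does, and it also changes the map,
whose derivative is unbounded.

For finite horizon Sinai billiards, Baladi and Demers \cite{BD} defined the
topological entropy of the collision map and constructed a unique measure
of maximal entropy under a condition of sparse recurrence to the
singularities. Climenhaga and Day \cite{CD} have removed this condition;
for the flow, see \cite{BFK,BCD}. These results concern a fixed table.
Perturbations of the table have been studied for the smooth invariant
measure \cite{DZ}, where, as in \cite{BR}, the tool is the theorem of Keller
and Liverani \cite{KL}. That approach needs a spectral gap, which the
transfer operator of \cite{BD} is not known to have. We are not aware of
earlier results on the continuity of the topological entropy in the table.

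In this article we show that the example above exhibits the only mechanism
by which continuity can fail. To state this precisely we need some
notation.

\begin{definition}
A \emph{table} $Q$ consists of compact convex sets
$B^1,\dots,B^d\subset\R^2$, with $C^3$ boundaries of positive curvature,
whose translates by $\Z^2$ are pairwise disjoint. These translates are the
\emph{scatterers}. We require \emph{finite horizon}: every straight line
meets the interior of some scatterer. The space $\cQ$ of tables with $d$
scatterers per cell is given the \emph{Hausdorff metric}, that is, the
largest Hausdorff distance between corresponding sets $B^j$.
\end{definition}

Let $T$ be the collision map of the billiard on $\R^2/\Z^2$ and $\tau$ the
flight time. To treat the map and the flow together, we let $\rho$ stand
for either the constant $1$ or the function $\tau$, and put
\[
 h_\rho(Q)=\sup_\mu\frac{h_\mu(T)}{\int\rho\,d\mu}\,,
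\]
the supremum being taken over $T$-invariant probability measures. By
Abramov's formula and the variational principle, $h_\tau(Q)$ is the
topological entropy of the flow. The number $h_1(Q)$ is the topological
entropy $h_*$ of \cite{BD}, the growth rate of the number of domains of
continuity of $T^n$; see \cite{BD,CD} or Section~\ref{sec:horse}. Both
numbers are positive, because the smooth invariant measure has positive
entropy.

We call a contact with a scatterer a \emph{reflection} if the velocity
changes, and a \emph{tangency} otherwise. A periodic orbit $\gamma$ on the
torus is \emph{grazing} if it has a tangency. Suppose that in one period it
has length $|\gamma|$, $p$ reflections and $k$ tangencies. We define
$g_1(\gamma)>0$ and $g_\tau(\gamma)$ by
\begin{equation}\label{eq:g}
 p\,g_1(\gamma)=k\log\bigl(1+e^{-g_1(\gamma)}\bigr),\qquad
 g_\tau(\gamma)=\frac{k\log2}{|\gamma|}\,.
\end{equation}
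These are the entropies one obtains if each tangency can freely be counted
as a collision or ignored. Let $g_\rho(Q)$ be the supremum of
$g_\rho(\gamma)$ over the grazing periodic orbits of $Q$, with
$g_\rho(Q)=0$ if there are none. Finally, call $\gamma$ \emph{clean} if none
of its points of tangency on the torus is also one of its points of
reflection.

Our main result, proved in Section~\ref{sec:main}, is the following.

\begin{theorem}\label{thm:main}
Let $\rho=1$ or $\rho=\tau$.
\begin{enumerate}[(a)]
\item The topological entropy $h_\rho$ is lower semicontinuous on $\cQ$.
\item For every $Q\in\cQ$,
\[
 \limsup_{Q'\to Q}h_\rho(Q')\le\max\{h_\rho(Q),g_\rho(Q)\}\,,
\]
with equality if all grazing periodic orbits of $Q$ are clean. In that
case $h_\rho$ is continuous at $Q$ if and only if
$g_\rho(Q)\le h_\rho(Q)$.
\item The set $\{g_\rho<h_\rho\}$ is open, and $h_\rho$ is continuous on
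it. This set contains every table without grazing periodic orbits, and it
is dense, even in the $C^3$ topology.
\end{enumerate}
\end{theorem}

No recurrence condition is imposed, and the curvature of the perturbed
tables need not be controlled. The lower bound in (b), on the other hand,
is attained by $C^3$-small perturbations. In contrast with \cite{BR}, we
obtain no modulus of continuity. We also do not know whether equality in
(b) can fail for orbits which are not clean.

The theorem leaves open whether $g_\rho(Q)$ can actually exceed
$h_\rho(Q)$. The row of discs shows that it can, by any amount.

\begin{theorem}\label{thm:jump}
There is a constant $C$ with the following property. For every large $k$
there is a family of tables $Q_\eps$, $0\le\eps\le\eps_0$, in which all
scatterers are discs, $k$ of them moving at constant speed and the others
fixed, such that
\begin{align*}
 h_1(Q_0)&\le\tfrac12\log k+C\,, &
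 \liminf_{\eps\downarrow0}h_1(Q_\eps)&\ge\log k-\log\log k\,,\\
 h_\tau(Q_0)&\le C\log k\,, &
 \liminf_{\eps\downarrow0}h_\tau(Q_\eps)&\ge k\,.
\end{align*}
\end{theorem}

Part (a) of Theorem~\ref{thm:main} rests on an approximation of the entropy
by horseshoes which avoid the singularities, in the spirit of \cite{Ka}.
For the collision map of a table with sparse recurrence, such horseshoes
can also be obtained from \cite{BD} and \cite{LM}. Our construction
discards a family of exceptional words whose growth rate is too small to
matter, an idea going back to Hofbauer \cite{Ho} and Buzzi \cite{Bu1}. We
also use the classical description of trajectories as shortest paths (see
\cite{PS,BFK}). That whole families of orbits are born together at a
tangency was observed by Hansen \cite{Ha}. What is needed for (b) is a
perturbation which realises the full entropy \eqref{eq:g}, and we find one
by means of a maximum principle for Jacobi fields.

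The article is arranged as follows. Section~\ref{sec:setup} describes
trajectories by their itineraries and classifies the invariant measures
that can arise as limits from nearby tables. Section~\ref{sec:horse}
constructs the horseshoes and shows that they persist.
Section~\ref{sec:graze} deals with perturbations of a grazing periodic
orbit. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and deduce
a corollary on measures of maximal entropy. Section~\ref{sec:ex} contains
the examples of Theorem~\ref{thm:jump}.

\section{Setup}\label{sec:setup}

Fix a table $Q$. By compactness there are $R,\delta>0$ such that every
segment of length $R$ contains the centre of a disc of radius $\delta$ lying
in a scatterer. Hence, for all tables near $Q$, the flight times lie
between a positive constant and $R$. We label the scatterers of these
tables by those of $Q$.

\begin{definition}
A \emph{marked trajectory} is a sequence $(B_i,q_i)_{i\in\Z}$ of scatterers
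$B_i\ne B_{i+1}$ and points $q_i\in\partial B_i$ such that the segments
$[q_i,q_{i+1}]$ avoid the interiors of all scatterers, and their unit
direction vectors $v_i$ satisfy
\[
 v_i-v_{i-1}=2c_in_i\,,\qquad c_i\ge0\,,
\]
where $n_i$ is the outer unit normal at $q_i$.
\end{definition}

This is a billiard trajectory on which all reflections ($c_i>0$) and some
of the tangencies ($c_i=0$) are marked. It is \emph{regular} if it has no
tangencies, marked or not. We consider trajectories modulo $\Z^2$. The
\emph{itinerary} is the sequence of pairs $(B_i,B_{i+1})$ modulo $\Z^2$.
These pairs belong to a finite alphabet, which may be taken to be the same
for all tables near $Q$. We write $\Xb(Q)$ for the set of itineraries of
marked trajectories and $X(Q)$ for that of regular ones.

Given an itinerary, a sequence of points $q_i'\in B_i$ is \emph{minimal} if
no finite piece of it can be shortened by moving its inner points within
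their scatterers. Every itinerary has a minimal sequence, obtained as a
limit of shortest finite pieces.

\begin{lemma}\label{lem:cal}
Let $\kappa>0$ be the least curvature of the scatterers. Let $(B_i,q_i)$ be
a marked trajectory, $q_i'\in B_i$ and $d_i=q_i'-q_i$. Then, for $a<b$,
\[
 \sum_{i=a}^{b-1}|q'_{i+1}-q'_i|\ \ge\ \sum_{i=a}^{b-1}|q_{i+1}-q_i|
 +\kappa\sum_{a<i<b}c_i|d_i|^2-|d_a|-|d_b|\,.
\]
In particular, two pieces of trajectory with the same itinerary differ in
length by at most twice the largest diameter of a scatterer.
\end{lemma}

\begin{proof}
We have $|q'_{i+1}-q'_i|\ge|q_{i+1}-q_i|+v_i\cdot(d_{i+1}-d_i)$. Sum by
parts, and use $-2n_i\cdot d_i\ge\kappa|d_i|^2$. The latter holds because
$B_i$ lies in the disc of radius $1/\kappa$ tangent to it at $q_i$.
\end{proof}

\begin{lemma}\label{lem:uniq}\
\begin{enumerate}[(a)]
\item A marked trajectory is minimal. Every minimal sequence with the same
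itinerary satisfies $q_i'=q_i$ whenever $c_i>0$.
\item A marked trajectory is determined by its itinerary.
\item If $Q_j\to Q$, $x^j\in\Xb(Q_j)$ and $x^j\to x$, then $x\in\Xb(Q)$ and
the corresponding points $q_i$ converge.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimality is the case $d_a=d_b=0$ of Lemma~\ref{lem:cal}. If $q'$ is
minimal, comparing it with $q'_a,q_{a+1},\dots,q_{b-1},q'_b$ and applying
that lemma gives
\[
 \kappa\sum_{a<i<b}c_i|d_i|^2\le2\bigl(|d_a|+|d_b|\bigr)\,.
\]
The right-hand side is bounded, so the series over $\Z$ converges. The
$c_i$ cannot tend to $0$ as $i\to+\infty$ or as $i\to-\infty$, since the
trajectory would then contain almost straight pieces of length $2R$. Hence
$d_i\to0$ along a subsequence in each direction, and the series vanishes.
This proves (a).

By (a), two marked trajectories with the same itinerary agree wherever one
of them is reflected. They therefore trace the same broken line, and (b)
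follows from strict convexity. For (c), the defining conditions pass to the
limit, because normals converge when convex sets converge to a convex set
with $C^1$ boundary. The limit is unique by (b).
\end{proof}

Thus $\Xb(Q)$ is a subshift, and $\tau=|q_1-q_0|$ and $c_0$ are jointly
continuous functions of the table and the itinerary. Suppose that
$Q_j\to Q$ and that shift-invariant probability measures $\mu_j$ on
$\Xb(Q_j)$ converge weakly to $\mu$. Then $\mu$ is carried by $\Xb(Q)$, and
\begin{equation}\label{eq:lim}
\begin{gathered}
 \int\rho\,d\mu_j\to\int\rho\,d\mu\,,\qquad
 \limsup_j h(\mu_j)\le h(\mu)\,,\\
 \limsup_j\mu_j\{c_0=0\}\le\mu\{c_0=0\}\,.
\end{gathered}
\end{equation}
Here $h(\mu)$ is the entropy of the shift, which is upper semicontinuous
since the alphabet is finite.

We next recall some standard facts. The collision space $M$ is a union of
cylinders with the usual coordinates $(r,\varphi)$, $|\varphi|\le\pi/2$. Let
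$S_0=\partial M$ and $S_{\pm n}=\bigcup_{i=0}^nT^{\mp i}S_0$. An arc is
\emph{increasing} or \emph{decreasing} if it is the graph of a continuous,
strictly increasing or decreasing function.

\begin{itemize}
\item[(S1)] The entries of $DT$ are negative. Hence $T$ maps increasing
arcs in $M\setminus S_1$ to increasing arcs, and $T^{-1}$ maps decreasing
arcs in $M\setminus S_{-1}$ to decreasing arcs \cite[Section~2.11]{CM}.
\item[(S2)] For $n\ge1$, the set $S_n$ is the union of $S_0$ and finitely
many, possibly overlapping, decreasing arcs, each joining the two boundary
circles of its cylinder. The same holds for $S_{-n}$ with increasing arcs.
This is the continuation of singularities \cite[Section~4.9]{CM}.
\item[(S3)] There is a $K$ such that at most $Kn$ components of
$M\setminus S_{\pm n}$ have a given point in their closure. This follows
from Bunimovich's linear bound on the number of singularity curves meeting
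at a point; see \cite{Ch} and \cite[Section~2.1]{DK}.
\item[(S4)] Call the components of $M\setminus(S_{-1}\cup S_1)$
\emph{letters}. For $a\le0\le b$, the non-empty sets
$C(w)=\bigcap_{i=a}^bT^{-i}w_i$, where the $w_i$ are letters, are exactly
the components of $M\setminus(S_{a-1}\cup S_{b+1})$
\cite[Sections~2.1 and~3]{BD}.
\end{itemize}

Write $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Since
$\max_\theta(H(\theta)-g\theta)=\log(1+e^{-g})$, the definition
\eqref{eq:g} is equivalent to
\begin{equation}\label{eq:gmax}
 g_1(\gamma)=\max_{0\le\theta\le1}\frac{kH(\theta)}{p+k\theta}\,,\qquad
 g_\tau(\gamma)=\max_{0\le\theta\le1}\frac{kH(\theta)}{|\gamma|}\,.
\end{equation}

\begin{lemma}\label{lem:erg}
An ergodic measure $\mu$ on $\Xb(Q)$ is carried either by $X(Q)$ or by the
markings of one grazing periodic orbit $\gamma$. In the second case
$h(\mu)\le g_\rho(\gamma)\int\rho\,d\mu$.
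\end{lemma}

\begin{proof}
Suppose that $\mu(X(Q))=0$. By recurrence, almost every trajectory has
tangencies both in the past and in the future. The phase point of each of
its reflections then lies in one of the sets
$(S_{-n}\cap S_n)\setminus S_0$, which are finite by (S2). So some phase
point of a reflection has positive probability. By recurrence it is
periodic, and by ergodicity $\mu$ is carried by the markings of its orbit
$\gamma$.

Induce on the returns to this phase point. We get a stationary sequence of
subsets of the $k$ tangencies of $\gamma$. If their mean size is $k\theta$,
its entropy is at most $kH(\theta)$. One period contains on average
$p+k\theta$ marked points and lasts for time $|\gamma|$. The formulae of Kac
and Abramov, together with \eqref{eq:gmax}, give the bound.
\end{proof}

The orbits of $T$ are the trajectories with all tangencies marked. For
these the second case of the lemma yields only periodic measures.
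Therefore
\begin{equation}\label{eq:hsym}
 h_\rho(Q)=\sup\Bigl\{\frac{h(\mu)}{\int\rho\,d\mu}:\ \mu
 \text{ shift-invariant},\ \mu(X(Q))=1\Bigr\}\,.
\end{equation}

\section{A horseshoe theorem and its consequences}\label{sec:horse}

The set $X(Q)$ is in general not closed. The aim of this section is to show
that its entropy is nevertheless approximated on closed invariant subsets.

\begin{proposition}\label{prop:horse}
Let $0<s<h_\rho(Q)$. There are a subshift $Y\subset X(Q)$ and an invariant
probability measure $\nu$ on $Y$ with $h(\nu)\ge s\int\rho\,d\nu$.
\end{proposition}

In the proof, a \emph{word} is a finite sequence $w$ of letters, in the
sense of (S4), with $C(w)\neq\emptyset$. The letters of a trajectory
determine its itinerary. For $s\ge0$ let
\[
 Z_n(s)=\sum_{w=w_0\dots w_{n-1}}\ \sup_{C(w)}\
 \exp\Bigl(-s\sum_{i=0}^{n-1}\rho\circ T^i\Bigr)\,.
\]
This sequence is submultiplicative. Its exponential growth rate $P(s)$ is
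continuous and strictly decreasing in $s$, with $P(0)=h_*$ by (S4). By
Lemma~\ref{lem:uniq} the letters form a generating partition, so
$h(\mu)-s\int\rho\,d\mu\le P(s)$ for every invariant measure on $X(Q)$.
Hence $P$ has a zero $s_*\ge h_\rho(Q)>0$. We shall prove the proposition
for all $s<s_*$. This also shows that $s_*=h_\rho(Q)$, and in particular
that $h_1(Q)=h_*$.

The term of $Z_n:=Z_n(s_*)$ belonging to $w$ is called the \emph{weight} of
$w$. Weights are submultiplicative, and a word of length $n$ has weight at
most $e^{-s_*\rho_0n}$, where $\rho_0=\inf\rho>0$. By Lemma~\ref{lem:cal},
adding a bounded number of letters to a word changes its weight by a
bounded factor. Moreover $1\le Z_n=e^{o(n)}$.

We need the shape of the sets $C(w)$. Lift the cylinders of $M$ to strips.
By (S2), a component of the complement of $S_n$, $n\ge1$, has the form
\[
 V=\{(r,\varphi):\varphi\in J,\ f^-(\varphi)<r<f^+(\varphi)\}\,,
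\]
where $J$ is an open interval and $f^\pm$ are continuous and strictly
decreasing on $\ov J$. The two functions agree at any endpoint of $J$ other
than $\pm\pi/2$, and we call the corresponding point a \emph{tip} of $V$.
Both $V$ and $\ov V$ are \emph{order convex}: if one of them contains two
points $z\le z'$, in the coordinatewise order, then it contains all points
between them. The components $U$ of the complement of $S_{-n}$ have the
same properties with the sign of $\varphi$ reversed.

For a word $w=w_{-m}\dots w_m$, let $U(w)$ and $V(w)$ be the components of
the complements of $S_{-m-1}$ and $S_{m+1}$ which contain $C(w)$. A choice
of lift for each letter fixes the lifts of all these sets, and we do not
distinguish them in the notation.

\begin{definition}
A word $w=w_{-m}\dots w_m$, $m\ge1$, is \emph{critical} if
$\ov{C(w)}\not\subset w_0$, or if $\ov{C(w)}$ contains a tip of $U(w)$ or
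of $V(w)$.
\end{definition}

\begin{lemma}\label{lem:crit}
There are $b,C>0$ such that the critical words of length $N$ have total
weight at most $Ce^{-bN}$.
\end{lemma}

\begin{proof}
Let $N=2m+1$. We claim that the critical words fall into two classes. In
the first, the left half $w_{-m}\dots w_0$ determines the word up to $O(m)$
choices. In the second, the right half $w_0\dots w_m$ does. The total
weight is then $O(mZ_{m+1}e^{-s_*\rho_0m})$, and the lemma follows with
$b=s_*\rho_0/3$.

Suppose that $\ov{C(w)}$ contains a tip of $U(w)$. The left half determines
$U(w)$, which has at most two tips. By (S3) this leaves $O(m)$ choices for
$V(w)$, and $V(w)$ determines $w_1\dots w_m$. Tips of $V(w)$ are treated
symmetrically.

Otherwise $\ov{C(w)}$ contains a point $z$ of $S_1\cup S_{-1}$. By time
reversal we may assume that $z\in S_1$. Then $z\in\partial W$, where $W$ is
the component of $M\setminus S_1$ containing $w_0$. The rays in $W$ all lead
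to the same scatterer. Sending a ray to its first contact with that
scatterer extends $T$ to a homeomorphism from $\ov W$ onto $\ov{TW}$.
The boundary of $W$ consists of at most four decreasing or horizontal
arcs, and that of $TW$ of at most four increasing or horizontal arcs. We
can therefore cut $\partial W$ into at most eight closed arcs $\beta$,
independent of $m$, such that $\beta$ is decreasing or horizontal and
$T\beta$ is increasing or horizontal. Choose one containing $z$.

Let $V'$ be the component of the complement of $S_m$ which contains
$TC(w)$. By order convexity, the sets
\[
 \beta^-=\beta\cap\ov{U(w)}\,,\qquad\beta^+=\beta\cap T^{-1}\ov{V'}
\]
are closed subarcs of $\beta$, possibly points. Both contain $z$, so one of
them contains an endpoint of the other. Now $\beta^-$ is determined by
$\beta$ and the left half of $w$. If an endpoint of $\beta^-$ lies in
$\beta^+$, then (S3) leaves $O(m)$ choices for $V'$, which determines
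$w_2\dots w_m$. In the opposite case, $\beta^+$ is determined by $\beta$ and
the right half, and (S3) leaves $O(m)$ choices for $U(w)$, which determines
$w_{-m}\dots w_{-1}$.
\end{proof}

Let $L\ge1$. In a word $x$, the \emph{window} at a position $i$ is the
subword $x_{i-L}\dots x_{i+L}$, if it is defined. The position is
\emph{free} if its window is defined and lies inside no critical subword
of $x$. A \emph{loop of length $n$ at $w$} is a word
$e=e_{-L}\dots e_{n+L}$ in which the positions $0$ and $n$ are free and
both have window $w$. Its \emph{core} is $e_0\dots e_{n-1}$, and the core
determines $e$ once $w$ is given. Let $\ell_w(n)$ be the total weight of
the cores of these loops.

\begin{lemma}\label{lem:loops}
There are $L$ and $w$ such that
$\limsup_{n\to\infty}\frac1n\log\ell_w(n)\ge0$.
\end{lemma}

\begin{proof}
Call a word \emph{covered} if all but at most $2L+2$ of its positions lie
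in critical subwords of length at least $2L+1$. We first show that, for
large $L$, the covered words of length $N$ have total weight
$O(e^{-bN/4})$.

From a minimal cover by intervals select every other interval, starting
with the first or the second. This gives disjoint critical subwords, at
most $N/(2L+1)$ in number, of total length at least $(N-2L-2)/2$. Enlarge
the constant $C\ge1$ of Lemma~\ref{lem:crit} so that also
$Z_n\le Ce^{bn/8}$ for all $n$. Summing over the positions of the selected
subwords, we bound the total weight by
\[
 \sum_{j\le N/(2L+1)}\binom Nj^2C^{2j+1}\,e^{bN/8}\,e^{-b(N-2L-2)/2}\,.
\]
As $C$ does not depend on $L$, the sum of the factors
$\binom Nj^2C^{2j+1}$ is $O(e^{bN/8})$ when $L$ is large. Fix such an $L$.

Now let $x$ be any word. Let $j_1$ be its first free position and $j_1'$ the
last free position with the same window. Let $j_2$ be the next free
position after $j_1'$, define $j_2'$ likewise, and so on. The number of
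steps is at most the number of words of length $2L+1$. Cutting $x$ at these
positions writes it as a bounded number of cores of loops, alternating
with \emph{gaps} that have no free position in their interior.

A critical subword which contains the window at an inner position of a gap
cannot contain the window at a free end of that gap. It therefore stays
within $L$ letters of the gap. So each gap, extended by the windows at its
free ends, is a covered word, and the gaps of length $n$ have total weight
$O(e^{-bn/4})$. If every $\ell_w(n)$ decayed exponentially, so would $Z_N$.
This contradicts $Z_N\ge1$.
\end{proof}

Loops at $w$ can be concatenated by letting them overlap in $w$.

\begin{lemma}\label{lem:cross}
Every bi-infinite concatenation of loops of length $n$ at $w$ is the letter
sequence of a regular trajectory.
\end{lemma}

\begin{proof}
Let $e$ be such a loop and $0\le i\le n$. The subword of $e$ with centre $i$
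and radius $L+\min\{i,n-i\}$ contains the window at $0$ or at $n$. It is
therefore not critical. In particular $w$ is not critical, and
\begin{equation}\label{eq:safe}
 \ov{T^iC(e)}\subset e_i\qquad(0\le i\le n)\,.
\end{equation}

Write $U=U(w)$ and $V=V(w)$. A \emph{u-arc} is a compact increasing arc in
$U$ with interior in $C(w)$ and endpoints in $S_{L+1}$. An \emph{s-arc} is a
compact decreasing arc in $V$ with interior in $C(w)$ and endpoints in
$S_{-L-1}$. Each of the following steps has a time-reversed counterpart.

\emph{Step 1. Every point of $C(w)$ lies on a u-arc.}
Let $f^\pm$ be the increasing functions bounding $U$. For some $t\in(0,1)$
the increasing arc $r=(1-t)f^-(\varphi)+tf^+(\varphi)$ passes through the
given point. Its interior lies in $U$. Its ends are tips of $U$ or lie in
$S_0$, so they are not in $\ov{C(w)}$. The closure of its maximal subarc in
$C(w)$ through the point is a u-arc.

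\emph{Step 2. A u-arc $\beta$ and an s-arc $\beta'$ meet at a point
interior to both.}
Choose $z\in\beta$ and $z'\in\beta'$ at minimal distance in the maximum
norm, and suppose that $z\ne z'$. By symmetry we may assume $z\le z'$. If
$z$ were not the upper endpoint of $\beta$, moving it slightly upwards
along $\beta$ would decrease the distance. So $z$ is that endpoint. It lies
between an interior point of $\beta$ and $z'$, both of which are in $V$.
Order convexity gives $z\in V$, contradicting $z\in S_{L+1}$. Thus
$z=z'\in U\cap V$, and this point is not an endpoint of either arc.

\emph{Step 3. If $\beta$ is a u-arc and $\beta_0$ is a component of
$\beta\cap C(e)$, then $T^n\ov{\beta_0}$ is a u-arc.}
An endpoint $z$ of $\beta_0$ lies in $\partial C(e)$, and so in
$S_{-L-1}\cup S_{n+L+1}$. It is not in $S_{-L-1}$, because $\beta\subset U$.
By \eqref{eq:safe} and induction on $i$, we have $T^iz\in e_i$ for
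$0\le i\le n$. Hence $z\notin S_{n+1}$, and $T^nz$ lies in $S_{L+1}$ but not
in $S_{-L-1}$. By (S1), $T^n\ov{\beta_0}$ is an increasing arc. Its interior
lies in $C(w)$ and it avoids $S_{-L-1}$, so it is a u-arc.

\emph{Step 4. Every u-arc meets $C(e)$.}
Take an s-arc through a point of $T^nC(e)\subset C(w)$. By the
time-reversed Step~3, a subarc of it is mapped by $T^{-n}$ onto an s-arc
with interior in $C(e)$. Now apply Step~2.

Steps 3 and 4 show, by induction, that every finite concatenation of loops
is a word. Let $x$ be a bi-infinite concatenation, and choose $z$ in the
intersection of the nested compact sets $\ov{C(x_{-N}\dots x_N)}$. By
\eqref{eq:safe} and induction, $T^iz\in x_i$ for all $i\in\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:horse}]
Let $0<s<s_*$, and take $L$ and $w$ from Lemma~\ref{lem:loops}. For a loop
$e$ of length $n$ at $w$, let $\rho(e)$ be the supremum of
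$\sum_{i<n}\rho\circ T^i$ on $C(e)$. By Lemma~\ref{lem:cal} there is a
$c>0$ such that
\[
 \sum_ee^{-s\rho(e)}\ge c\,e^{(s_*-s)\rho_0n}\,\ell_w(n)\,.
\]
Choose $n$ so that this is at least $1$. The probability vector $(\pi_e)$
proportional to $(e^{-s\rho(e)})$ then satisfies
$-\sum\pi_e\log\pi_e\ge s\sum\pi_e\rho(e)$.

The concatenations of these loops and their shifts form a subshift, all of
whose elements come from regular trajectories by Lemma~\ref{lem:cross}.
Passing from letters to itineraries is continuous, and it is injective by
Lemma~\ref{lem:uniq}. The image is a subshift $Y\subset X(Q)$. Choose the
loops independently with law $(\pi_e)$ and average over $n$ shifts. The
resulting measure $\nu$ has entropy $-\frac1n\sum\pi_e\log\pi_e$, and
$\int\rho\,d\nu\le\frac1n\sum\pi_e\rho(e)$.
\end{proof}

These subshifts survive perturbations which are small only in the
Hausdorff metric.

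\begin{proposition}\label{prop:persist}
If $Y\subset X(Q)$ is a subshift, then $Y\subset X(Q')$ for all $Q'$
sufficiently close to $Q$.
\end{proposition}

\begin{proof}
Consider a minimal sequence $q'$ for $Q'$ with itinerary in $Y$. We claim
that, if $Q'$ is close to $Q$, then $v'_0\ne v'_{-1}$ and the segment
$[q_0',q_1']$ meets no scatterer other than $B_0'$ and $B_1'$. If not, take
a sequence of counterexamples with $Q'\to Q$ and pass to a limit. The limit
is a minimal sequence for $Q$ with itinerary in $Y$. By
Lemma~\ref{lem:uniq}(a) it is the regular trajectory with that itinerary.
This trajectory has both properties, and they are open conditions, a
contradiction.

Since $Y$ is shift-invariant, the claim holds at every index. The point
$q'_i$ minimises $|q-q'_{i-1}|+|q-q'_{i+1}|$ over $q\in B_i'$. So the
non-zero vector $v_i'-v'_{i-1}$ is an outer normal to $B_i'$ at $q_i'$. Thus
$q'$ obeys the law of reflection, and it is a regular trajectory.
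\end{proof}

\begin{corollary}\label{cor:lsc}
The function $h_\rho$ is lower semicontinuous on $\cQ$.
\end{corollary}

\begin{proof}
Let $0<s<h_\rho(Q)$, and take $Y$ and $\nu$ from
Proposition~\ref{prop:horse}. For $Q'$ near $Q$, the measure $\nu$ is
carried by $X(Q')$. By \eqref{eq:lim} and \eqref{eq:hsym},
$\liminf_{Q'\to Q}h_\rho(Q')\ge s$.
\end{proof}

\section{Perturbations of a grazing periodic orbit}\label{sec:graze}

Let $\gamma$ be a grazing periodic orbit of $Q$, lifted to the plane and
parametrised by arc length. Denote its reflection times by $r_i$ and its
tangency times by $t_j$, so that $t_{j+k}=t_j+|\gamma|$. Choose a unit
normal along $\gamma$ which is constant between reflections and is mirrored
at each reflection.

By a \emph{free trajectory} we mean a broken line, close to a piece of
$\gamma$, which obeys the law of reflection where $\gamma$ is reflected and
ignores the scatterers to which $\gamma$ is tangent. To first order, its
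normal displacement from $\gamma$ is a \emph{Jacobi field}, that is, a
continuous solution of
\[
 y''=\cK y\,,\qquad
 \cK=\sum_i\frac{2K_i}{\cos\varphi_i}\,\delta_{r_i}\,.
\]
Here $K_i$ and $\varphi_i$ are the curvature and the angle at the $i$-th
reflection; see \cite[Chapter~3]{CM}. The measure $\cK$ is positive and
periodic, and it is non-zero because the horizon is finite.

\begin{lemma}\label{lem:max}
There is a unique continuous $|\gamma|$-periodic solution $\psi$ of
\[
 \psi''=\cK\psi-1\,,
\]
and it is positive. For tangency times $a<b$, there is a unique Jacobi
field $y$ on $[a,b]$ with given values at $a$ and $b$. If $|y|\le\psi$ at $a$
and at $b$, then $|y|<\psi$ on $(a,b)$. Moreover, for $\sigma=\pm1$,
\[
 \sigma y(a)=\psi(a)\ \Rightarrow\ \sigma y'(a)<\psi'(a)\,,\qquad
 \sigma y(b)=\psi(b)\ \Rightarrow\ \sigma y'(b)>\psi'(b)\,.
\]
\end{lemma}

\begin{proof}
A Jacobi field which is periodic, or which vanishes at $a$ and $b$,
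satisfies $\int y'^2\,dt+\int y^2\,d\cK=0$ and so is zero. This gives
existence and uniqueness in both problems.

A solution $u$ of $u''=\cK u-1$ has no local minimum at which $u\le0$.
Indeed, at such a point the jump of $u'$ would be non-positive, while
$u''=-1$ on either side. Applied to $u=\psi$ this gives $\psi>0$, and applied
to $u=\psi-\sigma y$ it gives $|y|<\psi$ on $(a,b)$. If $\psi-\sigma y$
vanishes at $a$ or $b$, then its inward derivative there is positive, since
it is positive and concave nearby.
\end{proof}

Suppose now that $\gamma$ is clean. We consider tables $Q_\eps$, converging
to $Q$ as $\eps\downarrow0$, with the following property.
\begin{itemize}
\item[(P)] In fixed neighbourhoods of the reflection points of $\gamma$,
the boundary is unchanged. In a fixed neighbourhood of each point
$\gamma(t_j)$, it is translated by $\eps\psi(t_j)$ along the inner normal at
that point.
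\end{itemize}
These requirements are consistent. If $\gamma$ is tangent at the same point
of the torus twice in a period, it passes there in opposite directions. It
is then invariant under a reversal of time, and so is $\psi$, by
uniqueness. Using bump functions we obtain such a family with
$Q_\eps\to Q$ in the $C^3$ topology.

\begin{proposition}\label{prop:jump}
If $\gamma$ is clean and $(Q_\eps)$ satisfies {\rm(P)}, then
\[
 \liminf_{\eps\downarrow0}h_\rho(Q_\eps)\ge g_\rho(\gamma)\,.
\]
\end{proposition}

\begin{proof}
Fix $N\ge1$. Let $J\subset\Z$ contain all multiples of $kN$, and mark the
tangencies $t_j$ with $j\in J$. We claim that the resulting itinerary
belongs to $X(Q_\eps)$ for all sufficiently small $\eps>0$, uniformly in
$J$.

Use tangential and normal coordinates $(\xi,\eta)$ centred at
$\gamma(t_j)$. Locally the scatterer of $Q_\eps$ is
\[
 \{\sigma_j\eta\ge\eps\psi(t_j)+\phi_j(\xi)\}\,,
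\]
where $\sigma_j=\pm1$, $\phi_j(0)=\phi_j'(0)=0$ and $\phi_j''>0$. Let $y$ be
the continuous function with $y(t_j)=\sigma_j\psi(t_j)$ for $j\in J$ which is
a Jacobi field between consecutive such times. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:strict}
 |y(t_j)|<\psi(t_j)\quad(j\notin J)\,,\qquad
 \sigma_jy'(t_j^-)>\sigma_jy'(t_j^+)\quad(j\in J)\,.
\end{equation}
Up to periodicity and sign, only finitely many pieces of $y$ occur as $J$
varies. So $y'$ is uniformly bounded, the inequalities \eqref{eq:strict}
hold with a uniform margin, and all the error terms below are uniform.

Let $A$ be a large constant. For $j\in J$ choose
$\xi_j\in[-A\eps,A\eps]$, and take the boundary point with tangential
coordinate $\xi_j$. Its normal coordinate is $\eps y(t_j)+O(\eps^2)$. Since
there are no conjugate points, the implicit function theorem joins
consecutive chosen points by free trajectories, depending continuously on
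the $\xi_j$. Near the tangency times their normal displacement is
$\eps y+o(\eps)$ and their slope is $\eps y'+o(\eps)$. By the first
inequality in \eqref{eq:strict} they miss the unmarked tangent scatterers.
They also miss the scatterers which the corresponding flights of $\gamma$
do not touch.

Let $\alpha_j^\pm=\eps y'(t_j^\pm)+o(\eps)$ be the angles that the incoming
and outgoing rays make with the $\xi$-axis at the $j$-th point. The law of
reflection holds there if $\xi_j$ equals the solution $\hat\xi_j$ of
\[
 \arctan\bigl(\sigma_j\phi_j'(\hat\xi_j)\bigr)
 =\tfrac12(\alpha_j^-+\alpha_j^+)\,.
\]
Take $A$ larger than twice every $|y'(t_j^\pm)|/\phi_j''(0)$. For small
$\eps$, the map $(\xi_j)\mapsto(\hat\xi_j)$ then sends the compact convex
set $[-A\eps,A\eps]^J$ continuously into itself, and it has a fixed point by
the Schauder--Tychonoff theorem. The second inequality in
\eqref{eq:strict} gives $\sigma_j\alpha_j^->\sigma_j\alpha_j^+$. So at each
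marked scatterer the ray arrives from outside and is reflected at a
non-zero angle. This proves the claim.

Now include each index not divisible by $kN$ in $J$ independently with
probability $\theta$. A block of $N$ periods has entropy $(kN-1)H(\theta)$,
contains on average $Np+1+(kN-1)\theta$ marked points, and lasts for time
$N|\gamma|$ in $Q$. Suspending over the blocks gives a shift-invariant
measure $\nu$ on $\Xb(Q)$. No entropy is lost in passing to itineraries: an
itinerary determines the marking, by Lemma~\ref{lem:uniq}, and so it
determines the division into blocks up to $N$ choices. By the claim, $\nu$
is carried by $X(Q_\eps)$. Hence \eqref{eq:lim} and \eqref{eq:hsym} give
\begin{align*}
 \liminf_{\eps\downarrow0}h_1(Q_\eps)
   &\ge\frac{(kN-1)H(\theta)}{Np+1+(kN-1)\theta}\,,\\
 \liminf_{\eps\downarrow0}h_\tau(Q_\eps)
   &\ge\frac{(kN-1)H(\theta)}{N|\gamma|}\,.
\end{align*}
Let $N\to\infty$ and use \eqref{eq:gmax}.
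\end{proof}

We also need to know that grazing periodic orbits are exceptional. For
domains in Euclidean space, results of this type are proved in \cite{PS}.
Here is a short argument for our setting.

\begin{proposition}\label{prop:generic}
The tables without grazing periodic orbits are dense in the $C^3$
topology.
\end{proposition}

\begin{proof}
Fix a periodic itinerary $x$, and let $\mathcal F$ be the set of tables for
which $x\in\Xb(Q)$ and $c_0=0$. By Lemma~\ref{lem:uniq}, the set
$\mathcal F$ is closed, and the marked trajectory is periodic and depends
continuously on $Q\in\mathcal F$. There are countably many $x$, so by
Baire's theorem it suffices to show that $\mathcal F$ has empty interior in
the $C^3$ topology.

Suppose it does not. The conditions $c_i>0$ and $q_i\ne q_j$ modulo $\Z^2$
are open, and by periodicity there are only finitely many of them. Choose
$Q$ in the interior of $\mathcal F$ so that as many as possible hold. Then
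exactly the same ones hold for all nearby tables.

Assume first that $q_0$ is not a point of reflection on the torus. Enlarge
the scatterer slightly near $q_0$, away from the points of reflection, so
that $q_0$ becomes an interior point. The proof of Lemma~\ref{lem:cal}
shows that the old sequence is still minimal. By Lemma~\ref{lem:uniq}(a),
the new marked trajectory has the same points of reflection. It therefore
passes through $q_0$, which is impossible.

Assume next that $q_0$ is one of the distinct points of reflection
$z_1,\dots,z_m$ on the torus. Near each $z_l$ write the boundary as a graph
and add a small affine function to it, cut off further away. This gives a
family of tables with $2m$ parameters. For small parameters, the new points
of reflection $(z_1,\dots,z_m)$ determine the trajectory, hence the normals
at these points, and hence the parameters. By invariance of domain they
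fill an open subset of $(\R^2/\Z^2)^m$.

However, $q_0$ always lies on the segment joining the preceding and the
following reflection. These two points differ from $q_0$ on the torus,
since the boundary is transverse to the segment at them and tangent to it
at $q_0$. Such a collinearity cannot hold on an open set.
\end{proof}

\section{Application: continuity of the topological entropy}
\label{sec:main}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Corollary~\ref{cor:lsc}.

For (b), put $s=\max\{h_\rho(Q),g_\rho(Q)\}$. By Lemma~\ref{lem:erg},
\eqref{eq:hsym} and the ergodic decomposition, every invariant measure
$\mu$ on $\Xb(Q)$ satisfies $h(\mu)\le s\int\rho\,d\mu$. Let $Q_j\to Q$, and
choose invariant measures $\mu_j$ on $X(Q_j)$ with
$h(\mu_j)/\int\rho\,d\mu_j\ge h_\rho(Q_j)-1/j$. Applying \eqref{eq:lim} to
convergent subsequences gives $\limsup_jh_\rho(Q_j)\le s$. If all grazing
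periodic orbits are clean, the opposite inequality for
$\limsup_{Q'\to Q}h_\rho(Q')$ follows from (a) and
Proposition~\ref{prop:jump}.

For (c), we first show that $g_\rho$ is upper semicontinuous. Let
$F(\gamma)=k/(p+k)$ if $\rho=1$, and $F(\gamma)=k/|\gamma|$ if $\rho=\tau$. Let
$F(Q)$ be the supremum of $F(\gamma)$ over the grazing periodic orbits of
$Q$, or $0$ if there are none. The ratio $k/p$ is locally bounded, since
flights have bounded length. By \eqref{eq:g}, $g_\rho(Q)$ is a continuous
increasing function of $F(Q)$.

Lemma~\ref{lem:erg} shows that every invariant measure on $\Xb(Q)$
satisfies
\[
 \mu\{c_0=0\}\le F(Q)\int\rho\,d\mu\,.
\]
Let $\gamma_j$ be a grazing periodic orbit of $Q_j$, where $Q_j\to Q$. The
periodic measure $\mu_j$ obtained by marking all its tangencies satisfies
$\mu_j\{c_0=0\}=F(\gamma_j)\int\rho\,d\mu_j$. So
$\limsup_jF(\gamma_j)\le F(Q)$ by \eqref{eq:lim}, as required.

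Together with (a), this shows that $\{g_\rho<h_\rho\}$ is open. The entropy
is continuous there by (a) and (b). Since $h_\rho>0$, the set contains all
tables without grazing periodic orbits, and these are dense by
Proposition~\ref{prop:generic}.
\end{proof}

The same argument describes the behaviour of the measure of maximal
entropy. By \cite[Theorem~A]{CD}, the collision map of every table $Q$ has
exactly one such measure $\mu_Q$. We regard it as a measure on the unit
tangent bundle of the torus, by recording the point of collision and the
outgoing velocity.

\begin{corollary}
Let $Q_j\to Q$. If $g_1(Q)<h_1(Q)$, then $\mu_{Q_j}\to\mu_Q$ weakly. If, on
the other hand, $\liminf_jh_1(Q_j)>h_1(Q)$, then every weak limit of the
measures $\mu_{Q_j}$ gives positive mass to a grazing periodic orbit of
$Q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:uniq}(c) it suffices to work with itineraries. A weak
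limit $\mu$ on $\Xb(Q)$ has $h(\mu)\ge\liminf_jh_1(Q_j)\ge h_1(Q)$. In the
first case, Lemma~\ref{lem:erg} shows that every ergodic measure other than
$\mu_Q$ has entropy less than $h_1(Q)$, so $\mu=\mu_Q$. In the second case
$\mu$ cannot be carried by $X(Q)$. As there are only countably many grazing
periodic orbits, Lemma~\ref{lem:erg} shows that $\mu$ charges one of them.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem~\ref{thm:jump} by making the example of
the introduction precise.

\subsection{A straight row of discs}

Start with a table of discs in which every segment of length $1/4$ meets
the interior of a scatterer. Any table of discs, scaled down by a large
integer, will do. We call these the \emph{large} discs. A shortest segment
joining two of them carries an orbit $\gamma$ of period two. Let
$\lambda\le1/4$ be the length of this segment and $I$ its middle third.

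Add a row of $k$ \emph{small} discs of radius $a=|I|/(4k)$, all tangent to
$I$ on the same side, with consecutive centres $4a$ apart. Repeat the row
periodically. For large $k$ this gives a table $Q_0$. There are constants
$\tau_0>0$ and $D\ge1$, independent of $k$, with the following properties.
Each large disc is at distance at least $\tau_0$ from the other large discs
and from the rows. Each large disc or row has at most $D$ large discs and
at most $D$ rows within distance $1/4$. Different rows are more than $1/4$
apart, so no flight joins them.

\begin{lemma}\label{lem:row}
On a regular trajectory of $Q_0$, a run of consecutive reflections at small
discs involves only one disc or two adjacent discs.
\end{lemma}

\begin{proof}
A segment joining two non-adjacent discs of a row stays in the strip of
width $2a$ containing the row, and so meets the discs in between. Hence
consecutive reflections take place at adjacent discs. Suppose that three
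consecutive reflections $q_-,q,q_+$ take place at different discs, with
centres $o_-,o,o_+$. Let $n$ be the normal at $q$. Then
$n\cdot(q_\pm-o)>a$, while $n\cdot(q_\pm-o_\pm)\le a$. So
$n\cdot(o_\pm-o)>0$ for both signs. This is impossible, because $o$ is the
midpoint of $o_-$ and $o_+$.
\end{proof}

By the lemma, an ergodic measure on $X(Q_0)$ of positive entropy charges
trajectories which hit large discs. Cut such a trajectory into excursions
from one large disc to the next. From a given large disc there are at most
$D$ itineraries of excursions which hit no small disc. For each $j\ge1$
there are at most $2D^2k$ which make exactly $j$ reflections at small
discs. The latter consist of $j+1$ flights and last at least
$\tau_0+2a(j-1)$.

Jensen's inequality and the formulae of Abramov and Kac now show that
$h_1(Q_0)\le s$ whenever
\[
 De^{-s}+2D^2k\sum_{j\ge1}e^{-s(j+1)}\le1\,,
\]
and that $h_\tau(Q_0)\le s$ whenever
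\[
 e^{-s\tau_0}\Bigl(D+\frac{2D^2k}{1-e^{-2as}}\Bigr)\le1\,.
\]
The first condition holds for $e^s=3D\sqrt k$. For $s\ge1$ the bracket in
the second is $O(k^2)$, so that condition holds for $s=C\log k$ with a
suitable constant $C$. This proves the two upper bounds in
Theorem~\ref{thm:jump}.

\subsection{Bending the row}

As an orbit of $Q_0$, the orbit $\gamma$ has two reflections, $2k$
tangencies and length $2\lambda$. It is clean, since its reflections are at
large discs and its tangencies at small ones. Along $I$, the function
$\psi$ of Lemma~\ref{lem:max} is a positive quadratic polynomial with
$\psi''=-1$. Let $Q_\eps$ be the table obtained by moving each small disc
away from $I$ by $\eps$ times the value of $\psi$ at its point of tangency.
This family satisfies (P).

By \eqref{eq:g},
\[
 g_\tau(\gamma)=\frac{k\log2}{\lambda}>k\,,\qquad
 g_1(\gamma)=k\log\bigl(1+e^{-g_1(\gamma)}\bigr)\,.
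\]
For $g=\log k-\log\log k$ we have $k\log(1+e^{-g})=\log k-o(1)>g$ when $k$ is
large. Hence $g_1(\gamma)>\log k-\log\log k$.
Proposition~\ref{prop:jump} now gives the two lower bounds, and
Theorem~\ref{thm:jump} is proved.

\end{document}
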